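# Posets with cover graphs of treewidth two have dimension at most 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be the largest dimension of a finite poset whose cover graph has treewidth at most 2. The best previously known bounds were $4\le d\le 12$. We improve both and prove $6\le d\le 8$.

## 1. Introduction

Posets whose cover graphs are forests have dimension at most 3 (Trotter and Moore [8]). Posets whose cover graphs have treewidth 3 can have arbitrarily large dimension (Kelly [6]). For treewidth 2, Joret, Micek, Trotter, Wang and Wiechert [5] proved that the dimension is at most 1276. Seweryn [7] reduced this to 12, which is still the bound quoted in recent work [2]. Smaller bounds were known for subclasses: 4 for outerplanar cover graphs (Felsner, Trotter and Wiechert [4]), and 6 for pathwidth 2 (Wiechert [10], improving on Biró, Keller and Young [1]).

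The best known lower bound was 4, attained in [4] by a poset with an outerplanar cover graph. Seweryn [7] suggested that some poset with a cover graph of treewidth 2 should have dimension greater than 4. We lower the upper bound and confirm his prediction.

**Theorem 1.** *Every finite poset whose cover graph has treewidth at most 2 has dimension at most 8.*

**Theorem 2.** *There is a poset of height 4 and dimension at least 6 whose cover graph has treewidth 2.*

We do not determine whether the optimal constant is 6, 7 or 8.

From [7] we take the two-terminal series-parallel viewpoint. We also take the idea of classifying an incomparable pair by whether its upset and downset reach a separator. Instead of excluding alternating cycles, we build eight linear extensions by induction. The saving comes from letting the extensions exchange roles during the induction, which a second, "anchored", induction hypothesis makes possible. The pigeonhole argument for Theorem 2 is in the spirit of the lower bounds in [4] and [9].

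**Notation.** The symbol $<$ always refers to the poset, and $\parallel$ denotes incomparability. Put $D(x)=\{z:z\le x\}$ and $U(x)=\{z:z\ge x\}$. We write $u\prec v$, or say that $u$ is *before* $v$, for the order in the linear extension under discussion.

A linear extension *reverses* an ordered incomparable pair $(a,b)$ if $b\prec a$. A *realizer* is a nonempty family of linear extensions in which every such pair is reversed by some member. The dimension is the least size of a realizer. The *components* of a subposet are those of its comparability graph.

## 2. Proof of Theorem 2

Let $n=3^5+1$. Take elements $x,y$ and, for $1\le i\le n$, elements $m_i,a_i,a_i',b_i,b_i'$. Let $P$ be the poset generated by
$$x<y,\qquad a_i<x,m_i,\qquad a_i'<y,m_i,\qquad b_i>x,m_i,\qquad b_i'>y,m_i .$$
It has height 4.

Its cover graph has a tree decomposition of width 2. Attach the bags $\{x,y,m_i\}$ to a central bag $\{x,y\}$. To the $i$th of these attach the bags $\{x,m_i,a_i\}$, $\{x,m_i,b_i\}$, $\{y,m_i,a_i'\}$ and $\{y,m_i,b_i'\}$. The cover graph contains a cycle, so its treewidth is exactly 2.

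Suppose that five linear extensions form a realizer. In each of them, $m_i$ lies in one of three intervals: before $x$, between $x$ and $y$, or after $y$. By the pigeonhole principle there are $i\ne j$ such that $m_i$ and $m_j$ lie in the same interval in every one of the five extensions.

The pairs $(a_i,m_j)$, $(a_i',b_j)$ and $(m_i,b_j')$ are incomparable, so each is reversed by some extension.

- If $m_j\prec a_i$, then $m_j\prec m_i$ and $m_j\prec x$. The common interval is the first.
- If $b_j\prec a_i'$, then $m_j\prec m_i$, $x\prec m_i$ and $m_j\prec y$. The common interval is the second.
- If $b_j'\prec m_i$, then $m_j\prec m_i$ and $y\prec m_i$. The common interval is the third.

Thus three distinct extensions have $m_j\prec m_i$. By symmetry, three have $m_i\prec m_j$. This is a contradiction. ∎

The rest of the paper proves Theorem 1.

## 3. Pieces and merges

A *2-tree* is a graph built from a single edge by repeatedly adding a vertex adjacent to both ends of an existing edge. We use two standard facts (see [3] for background). A graph with at least two vertices has treewidth at most 2 if and only if it is a spanning subgraph of a 2-tree. The construction of a 2-tree can be started from any of its edges.

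A *piece* is a triple $(P,x,y)$ such that the cover graph of the poset $P$ is a spanning subgraph of a 2-tree containing the edge $xy$. The elements $x,y$ are its *terminals*. They need not be comparable.

**Lemma 3.** *Let $(P,x,y)$ be a piece with $|P|\ge3$ and $y\not<x$. Then $P$ is the union of two smaller induced subposets $Q,R$ for which one of the following holds.*

- *Parallel case. We have $Q\cap R=\{x,y\}$, and $(Q,x,y)$ and $(R,x,y)$ are pieces. If $u\le v$, with one of them in $Q$ and the other in $R$, then $u\le s\le v$ for some $s\in\{x,y\}$.*
- *Series case. We have $Q\cap R=\{m\}$ with $m\notin\{x,y\}$, and $(Q,x,m)$ and $(R,m,y)$ are pieces. For $q\in Q$ and $r\in R$,*
$$\begin{aligned} q\le r&\iff q\le m\le r\ \text{ or }\ q\le x<y\le r,\\ r\le q&\iff r\le m\le q.\end{aligned}\tag{1}$$

*Proof.* Build the 2-tree $H$ from the edge $xy$, and let $m$ be the first vertex added. Then $H$ consists of three 2-trees $H_{xy},H_{xm},H_{my}$ grown on the sides of the triangle $xmy$. They are disjoint outside that triangle.

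If $H_{xy}$ is not a single edge, take $Q=V(H_{xy})$ and $R=V(H_{xm})\cup V(H_{my})$. Otherwise take $Q=V(H_{xm})$ and $R=V(H_{my})$. In both cases $H[Q]$ and $H[R]$ are 2-trees, and only their terminals have neighbours outside them.

Every comparability is witnessed by a chain of cover relations, which is a path in $H$. In the parallel case, a path between $Q$ and $R$ contains $x$ or $y$. In the series case, it contains $m$ or uses the edge $xy$. This gives the statements about comparabilities.

Finally, let $u<v$ be a cover relation of $Q$. A witnessing path has no interior vertex in $Q$, so it is a single edge or it joins the two terminals of $Q$. Either way $uv$ is an edge of $H[Q]$. The same applies to $R$. ∎

**Merges.** Let $P=Q'\cup R'$ and $S=Q'\cap R'$. Assume that whenever $u\le v$, with one of them in $Q'$ and the other in $R'$, there is $s\in S$ with $u\le s\le v$. Take linear extensions of $Q'$ and $R'$ that agree on $S$. The elements of $S$ cut both into $|S|+1$ corresponding *gaps*.

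The *first merge* keeps the order of $S$ and lists, in each gap, the elements of $Q'$ and then those of $R'$, each in their given order. The *second merge* lists the elements of $R'$ first in each gap. Both merges restrict to the two given orders, so by our assumption both are linear extensions of $P$. We will use the following observation.

> **(M)** Let $a\in R'$ and $b\in Q'$ be distinct. If no $s\in S$ satisfies $a\preceq s\preceq b$ in the first merge, then $b\prec a$ there. The same holds for $a\in Q'$, $b\in R'$ and the second merge.

Indeed, if $a\prec b$ and there is no such $s$, then $a$ and $b$ lie in one gap. But in that gap $b$ is listed first.

## 4. The induction hypothesis

Consider a linear extension of a piece $(P,x,y)$ and a non-terminal element $z$.

- We call $z$ *high* if the first terminal after $z$, when there is one, is greater than $z$ in $P$.
- We call $z$ *low* if the last terminal before $z$, when there is one, is less than $z$ in $P$.

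In particular, a high element outside $D(x)\cup D(y)$ is after both terminals. A low element outside $U(x)\cup U(y)$ is before both.

For $\{u,v\}=\{x,y\}$, the extension is a *$uv$-order* if $u\prec v$ and, for all $z$,
$$z\le v,\ z\not\le u\ \Longrightarrow\ u\prec z,\qquad\qquad z\ge u,\ z\not\ge v\ \Longrightarrow\ z\prec v .$$

Let $\tau,\beta$ be linear extensions of the subposet $\{x,y\}$. A *scheme of type $(\tau,\beta)$* consists of eight linear extensions $T_i,B_i,F_i,G_i$ $(i=1,2)$ of $P$. We require that each $T_i$ extends $\tau$, that each $B_i$ extends $\beta$, and that:

- **(B)** every non-terminal is low in $B_1$ and $B_2$;
- **(F)** if $y\not<x$, then $F_1,F_2$ are $xy$-orders;
- **(G)** if $x\not<y$, then $G_1,G_2$ are $yx$-orders.

The scheme is *ordinary* if also:

- **(T)** every non-terminal is high in $T_1$ and $T_2$;
- **(Rev)** every incomparable pair is reversed by one of the eight extensions.

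Now suppose $y\not<x$. Let $K$ be the component of $P\setminus D(x)$ containing $y$, and call the other components *detached*. An incomparable pair $(a,b)$ is *exempt* if $a$ lies in a detached component that does not contain $b$. A scheme is *anchored at $x$* if:

- **(T′)** every non-terminal in $K$ is high in $T_1$ and $T_2$;
- **(Init)** $D(x)$ is an initial segment of $F_1$ and $F_2$;
- **(Rev′)** every non-exempt incomparable pair is reversed by one of the eight extensions.

**Proposition 4.** *Every piece $(P,x,y)$ has an ordinary scheme of every type. If $y\not<x$, it also has a scheme anchored at $x$ of every type.*

An ordinary scheme is a realizer, so Proposition 4 implies Theorem 1. Anchored schemes enter through the next lemma.

**Lemma 5.** *In a scheme anchored at $x$, the extensions $F_1,F_2$ can be replaced so that the eight extensions form a realizer and:*

1. *$D(x)$ is an initial segment of $F_1$ and $F_2$;*
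2. *$F_2$ is an $xy$-order;*
3. *every element outside $D(x)\cup D(y)$ is after both terminals in $F_1$ or in $T_1$.*

*Proof.* Let $C_1,\dots,C_k$ be the detached components. Rearrange $F_1$ and $F_2$ into the block orders
$$D(x),K,C_1,\dots,C_k\qquad\text{and}\qquad D(x),C_k,\dots,C_1,K,$$
respectively, keeping the old order inside each block. Both are linear extensions.

By (Init), only pairs from two different components can change their relative order, and such pairs now occur in both orders. An exempt pair $(a,b)$ is either of this kind or has $b\in D(x)$. Hence every incomparable pair is now reversed.

Item 1 is clear. Item 2 holds because the set of elements after $x$ in $F_2$ is unchanged, while the set of elements before $y$ has not shrunk. For item 3, use (T′) for elements of $K$ and the new $F_1$ for elements of detached components. ∎

We prove Proposition 4 by induction on $|P|$. The definition of an ordinary scheme is symmetric under interchanging $x$ with $y$ and $F$ with $G$. We therefore assume throughout that $y\not<x$.

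If $P=\{x,y\}$, take $T_i=\tau$, $B_i=\beta$ and $F_i=xy$. Take $G_i=yx$ if $x\parallel y$, and $G_i=xy$ otherwise. This scheme is both ordinary and anchored at $x$. If $|P|\ge3$, apply Lemma 3.

## 5. The parallel case

Take schemes for $Q$ and $R$ of the required kind and type. Combine corresponding extensions by the first merge when their index is 1, and by the second merge when it is 2.

Any comparability between $Q\setminus D(x)$ and $R\setminus D(x)$ passes through $y$. So the detached components of $P$ are exactly those of $Q$ and those of $R$. All conditions other than (Rev) and (Rev′) concern only positions relative to the terminals, and are therefore inherited. Pairs inside $Q$ or inside $R$ are handled by induction.

Let $(a,b)$ be an incomparable pair of non-terminals on different sides. Choose the index $i$ for which the side of $b$ is listed first. We apply (M).

- If $b$ is above neither terminal, then $B_i$ reverses the pair.
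- If $a$ is below neither terminal, then $T_i$ reverses the pair, unless the scheme is anchored and $a\notin K$. In that case the pair is exempt.
- Otherwise $a<v$ and $u<b$ for some terminals $u,v$. Since $a\not\le b$, we have $v\not\le u$, $a\not\le u$ and $b\not\ge v$. One of $F_i,G_i$ is thus a $uv$-order. In it, both $a$ and $b$ lie strictly between the terminals, so it reverses the pair.

This completes the parallel case.

## 6. The series case

Put $S=\{x,m,y\}$. We construct both kinds of scheme at once, and say *in the anchored case* when the goal is a scheme anchored at $x$.

The basic plan is to merge the equally named extensions of $Q$ and $R$. This is not always possible. For example, if $x<y$ and $m$ is incomparable with both, then (G) requires $m\prec x$ in $Q$ and $y\prec m$ in $R$. We therefore permute the extensions before merging.

### 6.1. Construction

**Step 1: orders on $S$.** Define four linear extensions of $S$.

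- Obtain $\pi_T$ from $\tau$ by inserting $m$ as late as $P$ permits.
- Obtain $\pi_B$ from $\beta$ by inserting $m$ as early as $P$ permits.
- Let $\pi_F$ be $mxy$ if $m<x$, $xym$ if $y<m$, and $xmy$ otherwise.
- If $x\parallel y$, let $\pi_G$ be $myx$ if $m<y$, $yxm$ if $x<m$, and $ymx$ otherwise. If $x<y$, let $\pi_G=\pi_B$.

Note that $m$ is high in $\pi_T$ and low in $\pi_B$.

**Step 2: families for $Q$ and $R$.** By default, take ordinary schemes $T_i^Q,B_i^Q,F_i^Q,G_i^Q$ for $(Q,x,m)$ and $T_i^R,B_i^R,F_i^R,G_i^R$ for $(R,m,y)$. Their types are induced by $\pi_T$ and $\pi_B$. There are three exceptions.

**(a)** In the anchored case, take the scheme for $Q$ anchored at $x$ if $m\not<x$. Take the scheme for $R$ anchored at $m$ if $m<x$. The latter is allowed because then $y\not<m$.

**(b)** If $x<y$ and $m\not<y$, take a scheme for $(R,y,m)$ anchored at $y$, of the type induced by $\pi_G$ and $\pi_B$. Apply Lemma 5, and interchange the names $F$ and $G$. This gives a realizer of $R$ that satisfies (B) and (F) for $(R,m,y)$. Moreover:

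- $D(y)\cap R$ is an initial segment of $G_1^R$ and $G_2^R$;
- $G_2^R$ is a $ym$-order;
- every element of $R$ outside $D(m)\cup D(y)$ is after both $m$ and $y$ in $G_1^R$ or in $T_1^R$.

**(c)** If $m<x<y$, take a scheme anchored at $x$ for the dual of $Q$, and apply Lemma 5. Reverse all eight orders, and interchange the names $T\leftrightarrow B$ and $F\leftrightarrow G$. This gives a realizer of $Q$ that satisfies (T). Moreover:

- $U(x)\cap Q$ is a final segment of $G_1^Q$ and $G_2^Q$;
- $G_2^Q$ is an $mx$-order;
- every element of $Q$ outside $U(m)$ is before $m$ in $G_1^Q$ or in $B_1^Q$.

At most one exception applies to each of $Q$ and $R$.

**Step 3: exchanges.** Make eight *slots*, named $T_i,B_i,F_i,G_i$. Each slot has a *$Q$-entry* and an *$R$-entry*, initially the extensions with the same name. Perform the applicable exchanges below, in order.

- **(X1)** If $x<y$ and $m\not<y$, exchange the $R$-entries of $T_i$ and $G_i$, for $i=1,2$.
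- **(X2)** If $m<x<y$, exchange the $Q$-entries of $B_i$ and $G_i$, for $i=1,2$.
- **(X3)** If $x<y$ and $m\parallel x$, exchange the $R$-entries of $F_2$ and $G_2$.
- **(X4)** In the anchored case with $m<x$, exchange the $Q$-entries of $T_i$ and $F_i$, for $i=1,2$.

We check that every entry now agrees, on its two terminals, with the order $\pi$ of its slot. This is automatic when those terminals are comparable.

If $x\parallel m$, no $Q$-entry has moved. Also $x\prec m$ in $\pi_F$ and $m\prec x$ in $\pi_G$, as required.

If $m\parallel y$ and $x\parallel y$, no $R$-entry has moved. Also $m\prec y$ in $\pi_F$ and $y\prec m$ in $\pi_G$.

If $m\parallel y$ and $x<y$, then (X1) applies. The orders $G_i^R$ have $y\prec m$, as does $\pi_T=xym$. The orders $T_i^R$ and $F_i^R$ have $m\prec y$, as do both $\pi_F$ and $\pi_G$.

**Step 4: insertion and merging.** In each slot, insert $y$ into the $Q$-entry and $x$ into the $R$-entry. Use the earliest or latest position consistent with the order $\pi$ of the slot, as follows.

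| Slot | $y$ in the $Q$-entry | $x$ in the $R$-entry |
|---|---|---|
| $T_i$ | earliest | earliest |
| $B_i$ | latest | latest |
| $F_i$ | latest | earliest |
| $G_i$ | earliest | latest |

By (1), the results are linear extensions of $Q'=Q\cup\{y\}$ and $R'=R\cup\{x\}$. They agree on $S$. Take their first merge if $i=1$ and their second merge if $i=2$. This defines the linear extensions $T_i,B_i,F_i,G_i$ of $P$.

### 6.2. Detached components

In the anchored case we need two consequences of (1). Write $K_Q$ or $K_R$ for the set playing the role of $K$ in the anchored scheme chosen in (a).

**(D1)** Suppose $m\not<x$. An element of a detached component of $Q$ is incomparable with $m$ and is not in $D(x)$. By (1), it is incomparable with all of $R$. So every detached component of $Q$ is a detached component of $P$, and $K\cap Q\subseteq K_Q$.

**(D2)** Suppose $m<x$. Then $D(x)\cap R=D(m)\cap R$, and there are no comparabilities between $Q\setminus D(x)$ and $R\setminus D(x)$. Hence $K=K_R$. The detached components of $P$ are those of $R$, together with all components of $Q\setminus D(x)$.

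In both situations, a pair that is exempt for the scheme chosen in (a) is exempt in $P$.

### 6.3. Conditions (T), (T′) and (B)

Let $z\notin S$ be high in its entry of slot $T_i$. The inserted element is placed either first or immediately after a terminal of that entry. So it is not the first element of $S$ after $z$. Therefore:
$$\text{the first element of $S$ after $z$ in $T_i$, if any, is greater than $z$ in $P$.}\tag{2}$$
Since $m$ is high in $\pi_T$, it follows that $z$ is high in $T_i$ with respect to $x,y$.

Together with (D1) and (D2), this covers every element required by (T) or (T′), except the elements of $R\setminus S$ when (X1) applies. In that case $\pi_T=xym$, and $x$ is inserted first in the $R$-entry. That entry has $D(y)\cap R$ as an initial segment. So each $z\in R\setminus S$ is after $x$, and is before $y$ only if $z<y$. Thus $z$ is high.

Dually, if $z\notin S$ is low in its entry of slot $B_i$, then:
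$$\text{the last element of $S$ before $z$ in $B_i$, if any, is less than $z$ in $P$.}\tag{3}$$
Hence $z$ is low in $B_i$. This proves (B), except for the elements of $Q\setminus S$ when (X2) applies. In that case $y$ is inserted last in the $Q$-entry, which has $U(x)\cap Q$ as a final segment. So these elements are low as well.

### 6.4. Condition (Init)

Suppose $m\not<x$. The $Q$-entry of $F_i$ satisfies (Init), and $x$ is inserted first in the $R$-entry. So only elements less than $x$ come before $x$.

Suppose $m<x$. By (X4), the $Q$-entry is $T_i^Q$, which satisfies (T). Hence all of $Q\setminus D(x)$ is after $x$. The $R$-entry has $D(m)\cap R$ as an initial segment, and $x$ is inserted immediately after $m$. Hence all of $R\setminus D(x)$ is after $x$.

### 6.5. Conditions (F) and (G)

A *cross pair* is an incomparable pair $(a,b)$ with one element in $Q\setminus\{m\}$ and the other in $R\setminus\{m\}$. Call it *attached* if $a\le s$ for some terminal $s$ of the side containing $a$, and $b\ge t$ for some terminal $t$ of the side containing $b$.

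**Claim.** *Both $F_i$ are $xy$-orders, and $F_1$ reverses every attached cross pair $(a,b)$ with $a\in R$.*

*Proof.* The $Q$-entry of $F_i$ is an $xm$-order unless $m<x$. The $R$-entry is an $my$-order unless $y<m$, or $i=2$ and (X3) applies.

Let $z\in D(y)\setminus D(x)$ and $w\in U(x)\setminus U(y)$. We must show that $x\prec z$ and $w\prec y$ in $F_i$. For the pair $(a,b)$ we work in $F_1$ and use (M).

*Case $\pi_F=xmy$.* All of $R$ is after $x$, and all of $Q$ is before $y$. If $z\in Q$, then $z\le m$ by (1), so the $Q$-entry gives $x\prec z$. If $w\in R$, then $x<m\le w$ by (1). Thus (X3) does not apply, and the $R$-entry gives $w\prec y$.

For the pair, we have $x\prec a$ and $b\prec y$. Since the pair is attached, $a\preceq m$ implies $a\le m$, and $m\preceq b$ implies $m\le b$. These cannot both hold, so (M) applies.

*Case $\pi_F=mxy$, that is, $m<x$.* All of $Q$ is before $y$. In the $R$-entry, $x$ is inserted immediately after $m$. So every $r\in R$ with $r\le y$ and $r\not\le m$ is after $x$. By (1), $z$ is such an element and $w\in Q$.

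For the pair, $b\ge m$, so $a\not\le m$ and $a\le y$. Thus $x\prec a$ and $b\prec y$, and (M) applies.

*Case $\pi_F=xym$, that is, $y<m$.* All of $R$ is after $x$. In the $Q$-entry, $y$ is inserted immediately before $m$. So every $q\in Q$ with $q\ge x$ and $q\not\ge m$ is before $y$. By (1), $w$ is such an element and $z\in R$.

For the pair, $a\le m$, so $b\not\ge m$ and $b\ge x$. Thus $x\prec a$ and $b\prec y$, and (M) applies. ∎

This proves (F). If $x<y$, condition (G) is vacuous.

If $x\parallel y$, no exchange affects the slots $G_i$. The proof of the Claim then applies with $x\leftrightarrow y$, $Q\leftrightarrow R$ and the two indices interchanged. It proves (G), and it shows that $G_2$ reverses every attached cross pair $(a,b)$ with $a\in Q$.

### 6.6. Conditions (Rev) and (Rev′)

The exchanges only permute the eight extensions of each side. So every incomparable pair inside $Q$ or inside $R$ is reversed, or, in the anchored case, is exempt by Section 6.2. Let $(a,b)$ be a cross pair not covered by Section 6.5. Put $i=1$ if $a\in R$ and $i=2$ if $a\in Q$. We apply (M) to an extension of index $i$.

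**Case 1: $a$ is in the downset of neither terminal of its side.** It suffices to find an extension of index $i$ in which $a$ is after all of $S$.

Suppose $a\in R$ and (X1) applies. By (b), $a$ is after both $m$ and $y$ in $T_1$ or in $G_1$. It is then also after $x$, since $x<y$.

Otherwise, if $a$ is high in its entry of $T_i$, then it is after both terminals of that entry. As in the proof of (2), it is then after all of $S$. If it is not high there, we are in the anchored case. By (D1) or (D2), $a$ then lies in a detached component of $P$ contained in its own side, so the pair is exempt.

**Case 2: $b$ is in the upset of neither terminal of its side.** It suffices to find an extension of index $i$ in which $b$ is before all of $S$.

Suppose $b\in Q$ and (X2) applies. By (c), $b$ is before $m$ in $B_1$ or in $G_1$. This suffices because $m<x<y$. Otherwise $b$ is low in its entry of $B_i$. As in (3), it is then before all of $S$.

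**Case 3: the pair is attached.** By Section 6.5, we may assume $x<y$, $a\in Q$ and $b\in R$.

*First suppose $b\ge y$.* Since $a\not\le b$, we have $a\not\le x$, and so $a<m$. Consequently $b\not\ge m$ and $m\not<y$. Thus (X1) applies and $\pi_T=xym$.

Consider $T_2$. The element $a$ is high in the $Q$-entry; in the anchored case this holds because $a\in K_Q$. Therefore $x\prec a$. As $y$ is inserted immediately after $x$, we get $y\prec a$. The $R$-entry is the $ym$-order $G_2^R$, so $b\prec m$. By (M), $T_2$ reverses the pair.

*Now suppose $b\not\ge y$.* Then $b>m$. Consequently $a\not\le m$, $a\le x$ and $x\not<m$. In particular $\pi_G=\pi_B=mxy$.

- If $m\parallel x$, consider $G_2$. Its $Q$-entry is an $mx$-order. By (X3), its $R$-entry is the $my$-order $F_2^R$.
- If $m<x$, consider $B_2$. By (X2), its $Q$-entry is the $mx$-order $G_2^Q$. In its $R$-entry, $b$ is low.

In either situation $m\prec a$ and $b\prec y$. As $x$ is inserted immediately before $y$ in the $R$-entry, we get $b\prec x$. By (M), the pair is reversed.

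All conditions have been verified. This completes the proof of Proposition 4, and hence of Theorem 1. ∎
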